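\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\pb}{\mathbf{p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exceptional points of every order in scattering by convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

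\begin{document}
\maketitle

\begin{abstract}
The poles of the Green's function outside a ball are all of first order. Whether this remains true for every smooth convex obstacle is a question that goes back to the early work on the singularity expansion method. We show that it does not, for sound-soft, sound-hard and perfectly conducting obstacles in three dimensions. In each case there are strictly convex, real-analytic obstacles, arbitrarily close to the ball, with a pole of any prescribed order and Jordan type. We begin by describing the resonances of a nearly spherical obstacle exactly, in terms of a complex symmetric matrix. We then prove that fine corrugations of the boundary act on this matrix as sources of gain and loss. This allows us to give any Jordan structure to any resonance of the ball that lies off the imaginary axis. The purely imaginary resonances, on the other hand, remain poles of first order.
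\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35B34, 35P25, 35J05, 78A45.

\section{Introduction}

The resonances of an obstacle are the poles of the meromorphic continuation of its Green's function. When a pole has order greater than one, some of the resonant modes have merged into a Jordan chain and the obstacle is at an \emph{exceptional point}. A pole of order $p$ at $k_*$ contributes a term $t^{p-1}e^{-\iu k_*t}$ to the scattered wave, in place of a pure damped oscillation. The order of the poles is therefore a basic issue for the singularity expansion method, which was introduced by Baum \cite{baum} and is normally used with first-order poles only. For a ball, all the poles are of first order, although their residues may have large rank. Whether this is true of other bodies, and of smooth convex bodies in particular, is one of the questions left open by the work on the foundations of the method; see \cite{baum} and the surveys of Ramm \cite{ramm80,ramm82}.

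Poles of higher order are known in models where a coefficient can be tuned. Examples are potentials on the half-line \cite{korotyaev} and spheres with specially constructed impedance conditions \cite{cbh}. For high-contrast resonators, asymptotic exceptional points were found in \cite{adhly,highorder}, and dispersive arrays and one-dimensional chains have been studied in \cite{alexopoulos,fabry}. In optics, exceptional points of weakly perturbed dielectric discs and spheres have been located by perturbative and numerical methods \cite{netherwood,yi}. An impenetrable obstacle has no coefficient to tune, only its shape. Xiong \cite{xiong} proved that the resonances of a generic sound-soft obstacle have multiplicity one. In the other direction, Matsushima and Yamada \cite{my} and Matsushima \cite{matsushima} have given numerical evidence of defective resonances for sound-hard and sound-soft obstacles, respectively. To our knowledge, there has been no proof that a convex obstacle can have a pole of order even two.

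In this work, we settle the question for sound-soft, sound-hard and perfectly conducting obstacles in $\R^3$. Let $k_0$ be a resonance of the ball with multiplicity $m$ and $\Re k_0\neq0$, and let $J$ be any complex $m\times m$ matrix. We construct an analytic deformation of the ball for which the resonances near $k_0$, with their Jordan structure, are exactly those of a translate of $t^2J$ (Theorem \ref{thm:main}). It follows that strictly convex analytic obstacles have poles of every order and every Jordan type (Theorem \ref{thm:convex}). Near our examples, the shapes with a pole of order $p$ form a submanifold of codimension $2(p-1)$ (Theorem \ref{thm:codim}).

Our starting point is the idea of Ammari, Davies, Hiltunen, Lee and Yu \cite{adhly}. They replace a scattering problem by a small non-Hermitian matrix, the weighted capacitance matrix, and balance gain and loss against coupling until this matrix is defective. They also show that many small non-Hermitian inclusions behave as a medium with complex parameters. In our setting, the matrix comes from a degenerate resonance of the ball (Proposition \ref{prop:matrix}). The difficulty is that there is no gain or loss available. For a sound-soft obstacle, for instance, the first variation of the matrix is a fixed multiple of a real symmetric matrix, and so is never defective. We find the missing directions at second order. At a complex frequency, a fine corrugation of the boundary behaves like a thin layer with complex parameters (Lemma \ref{lem:limit}), and finitely many such layers supply all the gain and loss that is needed (Proposition \ref{prop:onto}).

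Several of our tools are classical. The reduction to a matrix is a Grushin problem \cite{sz}, combined with contour moments as in \cite{beyn}. The use of transversality at a multiple eigenvalue of the sphere is due to Colin de Verdi\`ere \cite{cdv}. Using a second variation to reach directions missed by the first is familiar from control theory \cite{as}, and second-order boundary perturbation of spherical resonators is developed in \cite{gsa}.

\section{Resonances of nearly spherical obstacles}

Let $D\subset\R^3$ be a bounded $C^2$ domain with connected exterior and outward normal $\nu$. We study the sound-soft, sound-hard and Maxwell problems
\[
\begin{array}{lll}
\text{(S)} & -\Delta_xu-k^2u=f\ \text{ in }\R^3\setminus\overline D, & u=0\ \text{ on }\partial D,\\[0.2em]
\text{(H)} & -\Delta_xu-k^2u=f\ \text{ in }\R^3\setminus\overline D, & \partial u/\partial\nu=0\ \text{ on }\partial D,\\[0.2em]
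\text{(M)} & \curl\curl u-k^2u=f\ \text{ in }\R^3\setminus\overline D,\quad & \nu\times u=0\ \text{ on }\partial D.
\end{array}
\]
Let $\Omega=\{|x|<R\}\setminus\overline D$, where $R$ is large. For $\Im k>0$ and $f\in L^2(\Omega)$, each problem has a unique solution of finite energy, whose restriction to $\Omega$ we denote by $\mathcal R(k)f$. The operator $\mathcal R(k)$ maps into $H^1(\Omega)$ or $H(\curl,\Omega)$ and continues meromorphically to $\C\setminus\{0\}$ \cite{dz,lp}. Its poles lie in the lower half-plane and are the \emph{resonances} of $D$.

Let $\mathcal O$ be a disc in the lower half-plane. We say that an $m\times m$ matrix $K$, with eigenvalues in $\mathcal O$, \emph{represents} the resonances of $D$ in $\mathcal O$ if
\begin{equation}\label{eq:rep}
\mathcal R(k)-\mathcal U\,(kI-K)^{-1}\mathcal V\quad\text{is holomorphic in }\mathcal O
\end{equation}
for some injective $\mathcal U:\C^m\to L^2(\Omega)$ and some bounded surjective $\mathcal V:L^2(\Omega)\to\C^m$. Any matrix similar to $K$ then has the same property. The resonances in $\mathcal O$ are the eigenvalues of $K$. At such a point $k_*$, the singular Laurent coefficients of $\mathcal R(k)$ have the same ranks as those of $(kI-K)^{-1}$. These ranks determine the sizes of the Jordan blocks of $K$ at $k_*$, which we call the \emph{Jordan type} of the resonance. They do not depend on $R$, because the kernels of the coefficients are real-analytic in the exterior of $D$. The order of the pole is the size of the largest block.

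We write $x=r\theta$, where $\theta$ lies on the unit sphere $\Sp$, and consider the obstacles
\[
D_\eta=\{r\theta:\ 0\le r<1+\eta(\theta)\},\qquad \eta\in C^2(\Sp,\R)\ \text{small}.
\]
From now on, $\nabla$, $\dive$ and $\Delta$ are the operators of $\Sp$, acting at fixed $r$. Integrals over $\Sp$ are taken with respect to area. All pairings are bilinear, and the superscript $\T$ denotes the corresponding transpose. A \emph{polynomial} is a finite sum of spherical harmonics.

\subsection{Resonances of the ball}

Let $\Hh_n$ be the space of spherical harmonics of degree $n$ and let $\lambda_n=n(n+1)$. Let $h_n$ be the spherical Hankel function of the first kind, and set
\[
\xi_n(z)=zh_n(z),\qquad \Lambda_n(z)=\frac{zh_n'(z)}{h_n(z)},\qquad L_n(z)=\frac{z\xi_n'(z)}{\xi_n(z)}=1+\Lambda_n(z).
\]
The power series of the spherical Bessel functions show that $z^{n+1}h_n(z)$ is a constant multiple of $1+z^2/(4n-2)+O(n^{-2})$, locally uniformly in $z$. By Cauchy's estimates,
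\begin{equation}\label{eq:asym}
L_n(z)=-n+\frac{z^2}{2n}+O(n^{-2})\qquad\text{as }n\to\infty,
\end{equation}
again locally uniformly.

We write a vector field as $u=a\theta+r^{-1}\eb$, with $\eb$ tangential, and define
\[
\pb=\partial_r\eb-\nabla a=-r\,\theta\times\curl u.
\]
Let $Y\in\Hh_n$ and let $\varphi(r)$ be a multiple of $\xi_n(kr)$, so that $\varphi''=(\lambda_nr^{-2}-k^2)\varphi$. The outgoing \emph{multipoles} of wave number $k$ are $u=r^{-1}\varphi Y$ in the scalar case. For Maxwell's equations we have $n\ge1$ and two polarizations,
\begin{equation}\label{eq:multipoles}
\begin{array}{llll}
\text{(TE)} & a=0, & \eb=\varphi\,\theta\times\nabla Y,\quad & \pb=\varphi'\,\theta\times\nabla Y,\\[0.2em]
\text{(TM)} & a=\lambda_nr^{-2}\varphi Y,\quad & \eb=\varphi'\nabla Y, & \pb=-k^2\varphi\nabla Y.
\end{array}
\end{equation}
Multipoles are smooth solutions in $\R^3\setminus\{0\}$; see, for instance, \cite{nedelec}. The resonances of the unit ball are the values of $k$ at which a multipole, of degree $\ell$ say, satisfies the boundary condition. This means that
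\begin{equation}\label{eq:roots}
h_\ell(k)=0\ \text{ for (S) and (TE)},\qquad h_\ell'(k)=0\ \text{ for (H)},\qquad \xi_\ell'(k)=0\ \text{ for (TM)}.
\end{equation}

\begin{lemma}\label{lem:ball}
For each of the problems (S), (H) and (M), a resonance of the ball arises from only one degree and, in the case of (M), from only one polarization. For every $\ell\ge2$, each equation in \eqref{eq:roots} has a root with $\Re k\ne0$.
\end{lemma}

\begin{proof}
Let $\Im k<0$, $\kappa=\Im(1/k)>0$ and $h_j=h_j(k)$. We use the identities
\[
kh_j'=jh_j-kh_{j+1}=kh_{j-1}-(j+1)h_j .
\]
Since $h_j$ and $h_j'$ cannot both vanish, neither can $h_j$ and $h_{j+1}$, and the two polarizations cannot resonate in the same degree. The sequence $\mathcal I_j=\Im(h_{j+1}\overline{h_j})$ is non-decreasing, because
\[
\mathcal I_j-\mathcal I_{j-1}=(2j+1)\kappa|h_j|^2.
\]
If $h_j=0$, then $\mathcal I_{j-1}=\mathcal I_j=0$. The other conditions in \eqref{eq:roots} have the form $kh_j'+ch_j=0$, with $c=0$ for (H) and $c=1$ for (TM). They imply that $h_j\neq0$ and
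\[
\mathcal I_{j-1}=-(j+1-c)\kappa|h_j|^2,\qquad \mathcal I_j=(j+c)\kappa|h_j|^2.
\]
Suppose that two degrees $\ell<n$ resonate. Then $0\le\mathcal I_\ell\le\mathcal I_{n-1}\le0$. The equality $\mathcal I_{n-1}=0$ forces $h_n=0$, which excludes (H). For (S) and (M), the equality $\mathcal I_\ell=0$ forces $h_\ell=0$. Finally, $\mathcal I_\ell=\mathcal I_{n-1}$ gives $h_j=0$ for $\ell<j<n$. Two consecutive terms therefore vanish, which is a contradiction.

For the second claim, each equation in \eqref{eq:roots} reduces to a polynomial equation of degree $\ell$ or $\ell+1$, whose roots lie in the lower half-plane. The roots are simple, by the differential equations for $h_\ell$ and $\xi_\ell$ and the fact that $k^2\ne\lambda_\ell$. For $s>0$, let $v(s)$ be a real, non-zero multiple of $h_\ell(-\iu s)$ and let $w=sv$. Then $(s^2v')'=(s^2+\lambda_\ell)v$ and $w''=(1+\lambda_\ell s^{-2})w$. Hence $s^2vv'$ and $ww'$ are strictly increasing, and each equation has at most one imaginary root.
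\end{proof}

We now fix one of the three problems and a resonance $k_0$ of the ball. We denote its degree by $\ell$ and write $\lambda=\lambda_\ell$ and $m=2\ell+1$. There are four cases: (S), (H), (TE) and (TM). For $Y\in\Hh_\ell$, let $u_Y$ be the resonant multipole. We normalize it by $\varphi'(1)=1$ in cases (S) and (TE), and by $\varphi(1)=1$ in cases (H) and (TM). We fix a real orthonormal basis $Y_1,\dots,Y_m$ of $\Hh_\ell$. This identifies the symmetric bilinear forms on $\Hh_\ell$ with the space $\Sy$ of complex symmetric matrices. The real symmetric matrices are denoted by $\Sy_\R$.

\subsection{Variational formulation}

Choose $R>2$ such that $h_n(k_0R)\,\xi_n'(k_0R)\ne0$ for all $n$. Let $\chi(r)$ be a smooth function that equals $1$ near $r=1$ and vanishes for $r\ge2$. For small $\eta$, the map
\[
\Psi_\eta(r\theta)=\big(r+\chi(r)\eta(\theta)\big)\theta
\]
is a diffeomorphism from $\Omega_0=\{1<r<R\}$ to $\Omega_\eta=\{r<R\}\setminus\overline{D_\eta}$. We pull back functions by composition and vector fields as one-forms, and denote both operations by $\Psi_\eta^*$. On $H^1(\Omega_0)$ or $H(\curl,\Omega_0)$, we define the form $T=T(k,\eta)$ by
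\begin{equation}\label{eq:T}
T[\Psi_\eta^*u,\Psi_\eta^*v]=\int_{\Omega_\eta}\big(\mathsf du\cdot\mathsf dv-k^2u\cdot v\big)\de x-\int_\Sp\mathcal N(k)u_R\cdot v_R .
\end{equation}
In the scalar case, $\mathsf d=\nabla_x$, $u_R=u|_{r=R}$, and $\mathcal N(k)$ is multiplication by $R\Lambda_n(kR)$ on $\Hh_n$. For (M), $\mathsf d=\curl$, $u_R=\eb|_{r=R}$, and $\mathcal N(k)$ is multiplication by $L_n(kR)/R$ on $\theta\times\nabla\Hh_n$ and by $-k^2R/L_n(kR)$ on $\nabla\Hh_n$. Thus, for an outgoing field, $\mathcal N(k)u_R$ is the value of $r^2\partial_ru$ or of $\pb$ at $r=R$.

Let $\X$ be the subspace defined by $u|_{r=1}=0$ for (S) and by $\eb|_{r=1}=0$ for (M), and let $\X=H^1(\Omega_0)$ for (H). We regard $T$ as a symmetric operator from $\X$ to $\X'$. We define $\iota_\eta:L^2(\Omega_\eta)\to\X'$ by $(\iota_\eta f)(\Psi_\eta^*v)=\int_{\Omega_\eta}f\cdot v\de x$. This map has dense range.

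\begin{lemma}\label{lem:T}
Near $(k_0,0)$, the operator $T(k,\eta)$ is analytic in $(k,\eta)$ and satisfies $T(k,\eta)\Psi_\eta^*\mathcal R(k)=\iota_\eta$. Moreover, $T(k_0,0)$ is Fredholm of index zero, with kernel $\{u_Y:Y\in\Hh_\ell\}$.
\end{lemma}

\begin{proof}
After the change of variables, the coefficients of the volume integral are rational functions of $\eta$ and $\nabla\eta$. The squared trace norms have weight $n+1$ on $\Hh_n$, weight $n$ on $\theta\times\nabla\Hh_n$ and weight $n^{-1}$ on $\nabla\Hh_n$ \cite{nedelec}. By \eqref{eq:asym}, the boundary term is therefore bounded, meromorphic in $k\ne0$ and holomorphic near $k_0$. For $\Im k>0$, the stated identity is Green's formula, and it extends by meromorphic continuation.

By \eqref{eq:asym} again, we change $T(k_0,0)$ by a compact operator if we replace the multipliers of $-\mathcal N(k_0)$ by $R(n+1)$, $n/R$ and $-k_0^2R/n$, respectively. On the pair $(u,\overline u)$, the new form takes the value $a_1-k_0^2a_2$, where $a_1\ge\|\mathsf du\|_{L^2}^2$ and $a_2\ge\|u\|_{L^2}^2$. Since $k_0^2\notin[0,\infty)$, this form is coercive after multiplication by a constant. Hence $T(k_0,0)$ is Fredholm of index zero. If $u$ is in its kernel, then each component of $u$ of fixed degree and polarization is an outgoing multipole that satisfies the boundary condition. The claim follows from Lemma \ref{lem:ball}.
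\end{proof}

\subsection{Effective matrix analysis}

Let $\Phi:\C^m\to\X$ have columns $u_{Y_j}$. Let $\Theta:\C^m\to\X'$ have columns $\overline{u_{Y_j}}/\|u_{Y_j}\|^2_{L^2(\Omega_0)}$, so that $\Theta^\T\Phi=I$. By Lemma \ref{lem:T}, the symmetric block operator on the left below is Fredholm of index zero and injective at $(k_0,0)$. It therefore has an analytic inverse near this point, which we write as
\[
\begin{pmatrix}T&\Theta\\ \Theta^\T&0\end{pmatrix}^{-1}=\begin{pmatrix}Z&W\\W^\T&-c_0E\end{pmatrix}.
\]
The constant $c_0$, and a notation $Y^\sharp$ that we will need shortly, are given by
\[
\begin{array}{c|cccc}
 &\text{(S)}&\text{(H)}&\text{(TE)}&\text{(TM)}\\ \hline
c_0&1&-1&1&-k_0^2\\
Y^\sharp&Y&Y&\theta\times\nabla Y&\nabla Y
\end{array}
\]
The matrix $E=E(k,\eta)$ lies in $\Sy$. We have $W(k_0,0)=\Phi$, $E(k_0,0)=0$ and
\begin{equation}\label{eq:grushin}
W^\T T=c_0E\,\Theta^\T,\qquad T^{-1}=Z+c_0^{-1}WE^{-1}W^\T,
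\end{equation}
where the second identity holds whenever $E$ is invertible.

We will compute $E$ from the amount by which a sum of multipoles $u$ fails to satisfy the boundary condition on $\partial D_\eta$. This \emph{residual} $\beta_\eta(u)$ is the value at $r=1+\eta(\theta)$ of $u$ for (S), of the flux density $r^2\partial_ru-\nabla\eta\cdot\nabla u$ for (H), and of $\eb+a\nabla\eta$ for (M). Using $\partial_r(r^2\partial_ru)=-\Delta u-k^2r^2u$ and the definition of $\pb$, we can rewrite the last two as
\begin{align}
\text{(H)}\qquad\beta_\eta(u)&=\partial_ru|_{r=1}-\dive\int_1^{1+\eta}\nabla u\de r-k^2\int_1^{1+\eta}r^2u\de r,\label{eq:betaH}\\
\text{(M)}\qquad\beta_\eta(u)&=\eb|_{r=1}+\nabla\int_1^{1+\eta}a\de r+\int_1^{1+\eta}\pb\de r.\label{eq:betaM}
\end{align}

\begin{lemma}\label{lem:residual}
Let $(k(t),\eta(t))$ be a smooth curve through $(k_0,0)$ at $t=0$, with $\eta(t)$ in a finite-dimensional space of real polynomials. For $1\le i\le m$, let $u_i^t$ be a finite sum of multipoles of wave number $k(t)$, depending smoothly on $t$, with $u_i^0=u_{Y_i}$. Suppose that, for some $n\ge1$,
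\[
\beta_{\eta(t)}(u_i^t)=t^n\beta_i+O(t^{n+1})\quad\text{in }C^1(\Sp).
\]
Then $E_{ij}(k(t),\eta(t))=t^n\int_\Sp\beta_i\cdot Y_j^\sharp+O(t^{n+1})$.
\end{lemma}

\begin{proof}
Write $\tilde u=\Psi_{\eta(t)}^*u_i^t$ and $\beta=\beta_{\eta(t)}(u_i^t)$, and let $v\in\X$. For (H), we set $w_i=\tilde u$. Green's formula in $\Omega_{\eta(t)}$ gives $T[w_i,v]=-\int_\Sp\beta\,v|_{r=1}$.

For (S) and (M), it gives $T[\tilde u,v]=0$. Let $\tilde\beta$ be the function $\chi\beta$ for (S), and the field with $a=0$ and $\eb=\chi\beta$ for (M). Then $w_i=\tilde u-\tilde\beta$ lies in $\X$ and $T[w_i,v]=-T[\tilde\beta,v]$. Green's formula in $\Omega_0$ shows that $-T(k_0,0)[\tilde\beta,u_Y]$ is the integral over $r=1$ of $\beta\,\partial_ru_Y$ for (S), and of $\beta\cdot\pb(u_Y)$ for (M). In each case, this equals $c_0\int_\Sp\beta\cdot Y^\sharp$.

Since $W=\Phi+O(t)$ and $T=T(k_0,0)+O(t)$, in all four cases we have
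\[
(W^\T Tw_i)_j=c_0t^n\int_\Sp\beta_i\cdot Y_j^\sharp+O(t^{n+1}).
\]
The matrix with columns $\Theta^\T w_i$ is $I+O(t)$, so the result follows from the first identity in \eqref{eq:grushin}.
\end{proof}

For $\theta\in\Sp$ and a unit tangent vector $\tau$ at $\theta$, we define elements of $\Sy_\R$ by
\[
A[Y,Y']=Y(\theta)Y'(\theta),\qquad B[Y,Y']=(\tau\cdot\nabla Y)(\tau\cdot\nabla Y').
\]
We let $B^\perp$ be the form $B$ with $\tau$ replaced by $\theta\times\tau$. Then $G=B+B^\perp$ is the form $\nabla Y\cdot\nabla Y'$, which does not depend on $\tau$. We expand
\[
E(k_0,\eta)=E_1(\eta)+E_2(\eta)+O(\|\eta\|_{C^2}^3),
\]
where $E_1$ is linear and $E_2$ is quadratic.

\begin{lemma}\label{lem:first}
We have $E_1(\eta)=\int_\Sp\eta\,Q$ and $\partial_kE(k_0,0)=\gamma I$, where $Q$ and $\gamma\ne0$ are given by
\[
\begin{array}{c|cccc}
 &\text{(S)}&\text{(H)}&\text{(TE)}&\text{(TM)}\\ \hline
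Q&A&G-k_0^2A&G&\lambda^2A-k_0^2G\\
k_0\gamma&1&\lambda-k_0^2&\lambda&\lambda(\lambda-k_0^2)
\end{array}
\]
\end{lemma}

\begin{proof}
By density, we may take $\eta$ to be a polynomial. By \eqref{eq:multipoles}, \eqref{eq:betaH} and \eqref{eq:betaM}, the coefficient of $t$ in $\beta_{t\eta}(u_Y)$ is, in the four cases,
\begin{equation}\label{eq:firstres}
\eta Y,\qquad -\dive(\eta\nabla Y)-k_0^2\eta Y,\qquad \eta\,\theta\times\nabla Y,\qquad \lambda\nabla(\eta Y)-k_0^2\eta\nabla Y .
\end{equation}
Lemma \ref{lem:residual} and an integration by parts give the formula for $E_1$. Next, $u_Y(x/(1+t))$ is a multipole of wave number $k_0/(1+t)$, and its residual vanishes for the constant shape $\eta=t$. Lemma \ref{lem:residual} then gives $k_0\,\partial_kE(k_0,0)=E_1(1)$. Finally, $\int_\Sp A=I$ and $\int_\Sp G=\lambda I$.
\end{proof}

The next result gives the matrix that plays the role of the weighted capacitance matrix of \cite{adhly}. It describes the resonances exactly.

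\begin{prop}\label{prop:matrix}
There are a disc $\mathcal O$ centred at $k_0$ and a real-analytic map $\eta\mapsto M(\eta)\in\Sy$, defined near $0$ in $C^2(\Sp,\R)$, such that $k_0I+M(\eta)$ represents the resonances of $D_\eta$ in $\mathcal O$. It satisfies
\begin{equation}\label{eq:M}
M(\eta)=-\gamma^{-1}E(k_0,\eta)+O\big(\|\eta\|_{C^2}\|E(k_0,\eta)\|\big).
\end{equation}
If $\Re k_0=0$, then $\iu M(\eta)\in\Sy_\R$.
\end{prop}

\begin{proof}
Write $z=k-k_0$ and $E=\sum_{j\ge0}E^{(j)}(\eta)z^j$, so that $E^{(0)}(0)=0$ and $E^{(1)}(0)=\gamma I$. By the implicit function theorem, the matrix equation $\sum_jE^{(j)}(\eta)X^j=0$ has an analytic solution $X(\eta)$ with $X(0)=0$. Subtracting this equation from $E$, we obtain
\[
E=U(z,\eta)(zI-X),\qquad U=\sum_{j\ge1}E^{(j)}(\eta)\sum_{i=0}^{j-1}z^iX^{j-1-i}.
\]
Since $U(0,0)=\gamma I$, we can choose $\mathcal O$ so that $U$ is invertible on its closure for all small $\eta$. Setting $z=0$ shows that $X$ satisfies \eqref{eq:M}.

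By \eqref{eq:grushin}, $T^{-1}=Z+W(zI-X)^{-1}V$, where $V=c_0^{-1}U^{-1}W^\T$. Let $W_j$ and $V_j$ be the Taylor coefficients of $W$ and $V$ in $z$. Since $z^jI-X^j$ is divisible by $zI-X$, the difference
\[
T^{-1}-\Big(\sum_jW_jX^j\Big)(zI-X)^{-1}\Big(\sum_jX^jV_j\Big)
\]
is holomorphic in $\mathcal O$. At $\eta=0$, the two sums are $\Phi$ and $(c_0\gamma)^{-1}\Phi^\T$. For small $\eta$, they are therefore injective into $L^2(\Omega_0)$ and surjective, respectively. Since $\iota_\eta$ has dense range, Lemma \ref{lem:T} shows that $k_0I+X$ represents the resonances in $\mathcal O$.

It remains to symmetrize $X$. The matrices
\[
C_j=\frac{\gamma}{2\pi\iu}\oint_{\partial\mathcal O}z^jE^{-1}\de k,\qquad j=0,1,
\]
are symmetric and analytic in $\eta$, and $C_0=I+O(\|\eta\|_{C^2})$. Because $(zI-X)E^{-1}=U^{-1}$ is holomorphic, we have $C_1=XC_0$. We define $C_0^{1/2}$ by the binomial series and set
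\[
M=C_0^{-1/2}C_1C_0^{-1/2}=C_0^{-1/2}XC_0^{1/2}.
\]
This matrix is symmetric, is similar to $X$ and satisfies \eqref{eq:M}.

Suppose now that $\Re k_0=0$. Then $\Phi$, $\Theta$, $c_0$ and $\iu\gamma$ are real. Since $\overline{\Lambda_n(z)}=\Lambda_n(-\overline z)$, we have $\overline{E(k,\eta)}=E(-\overline k,\eta)$. The substitution $z=\iu s$ shows that $C_0$ and $\iu C_1$ are real, and hence so is $\iu M$.
\end{proof}

\section{Gain and loss from corrugations}

In this section we assume that $\Re k_0\ne0$. Then $\Im k_0^2\neq0$ and $\ell\ge1$, since the only root of \eqref{eq:roots} with $\ell=0$ is $-\iu$. We will show that $E_1$ and $E_2$ together reach every element of $\Sy$, up to multiples of the identity.

\subsection{The second variation}

Let $g$ be a real polynomial whose components all have degree greater than $2\ell$. For $Y\in\Hh_\ell$, we define functions $s_Y$ and $q_Y$ of mean zero by $g\nabla Y=\nabla s_Y+\theta\times\nabla q_Y$. Equivalently,
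\begin{equation}\label{eq:sq}
\Delta s_Y=\nabla g\cdot\nabla Y-\lambda gY,\qquad \Delta q_Y=(\theta\times\nabla g)\cdot\nabla Y.
\end{equation}
We also set
\[
b_Y=\Delta s_Y+k_0^2gY,\qquad \psi_Y=\lambda gY-k_0^2s_Y.
\]
These functions are bilinear in $(g,Y)$ and equivariant under rotations. The Clebsch--Gordan rule therefore gives the following property:
\begin{equation}\label{eq:CG}
\text{if $g$ has degrees in $[n_1,n_2]$, then $gY,s_Y,q_Y,b_Y,\psi_Y$ have degrees in $[n_1-\ell,n_2+\ell]$.}
\end{equation}
We denote by $\Lambda^{\pm1}$ and $L^{\pm1}$ the operators of multiplication by $\Lambda_n(k_0)^{\pm1}$ and $L_n(k_0)^{\pm1}$ on $\Hh_n$. By Lemma \ref{lem:ball}, those that appear in each case below are finite for $n>\ell$.

\begin{lemma}\label{lem:second}
For $g$ as above, $E_1(g)=0$ and $E_2(g)[Y,Y']$ is given by
\begin{align*}
\text{(S)}\quad&-\int_\Sp g^2YY'-\int_\Sp gY'\,\Lambda(gY),\\
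\text{(H)}\quad&-k_0^2\int_\Sp g^2YY'-\int_\Sp b_{Y'}\,\Lambda^{-1}b_Y,\\
\text{(TE)}\quad&-\int_\Sp\nabla s_{Y'}\cdot\nabla Ls_Y+k_0^2\int_\Sp\nabla q_{Y'}\cdot\nabla L^{-1}q_Y,\\
\text{(TM)}\quad&-\lambda^2\int_\Sp g^2YY'+\int_\Sp\psi_{Y'}\,\Delta L^{-1}\psi_Y+k_0^2\int_\Sp\nabla q_{Y'}\cdot\nabla Lq_Y.
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:residual} with $k=k_0$, $\eta=tg$, $n=2$ and the field $u_Y+tu_1$. Here, $u_1$ is the finite sum of multipoles whose boundary data cancel \eqref{eq:firstres}. In each case we give these data and the coefficient $\beta$ of $t^2$ in the residual. All quantities are evaluated at $r=1$.

(S) We take $u_1=-gY$, so that $\partial_ru_1=-\Lambda(gY)$. Since $\partial_r^2u_Y=-2Y$, we find that $\beta=-g^2Y-g\Lambda(gY)$.

(H) We take $\partial_ru_1=b_Y$, so that $u_1=\Lambda^{-1}b_Y$. From \eqref{eq:betaH},
\[
\beta=-k_0^2g^2Y-\dive(g\nabla u_1)-k_0^2gu_1.
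\]
After two integrations by parts, the last two terms contribute $-\int_\Sp u_1b_{Y'}$ to $\int_\Sp\beta Y'$.

(TE) Note that $g\,\theta\times\nabla Y=\theta\times\nabla s_Y-\nabla q_Y$. We take $\eb_1$ to be the negative of this field. By \eqref{eq:multipoles},
\[
\pb_1=-\theta\times\nabla Ls_Y-k_0^2\nabla L^{-1}q_Y.
\]
Since $\varphi''(1)=0$, \eqref{eq:betaM} gives $\beta=\nabla(ga_1)+g\pb_1$. The gradient is orthogonal to $\theta\times\nabla Y'$. What remains is the integral of $\pb_1\cdot(\theta\times\nabla s_{Y'}-\nabla q_{Y'})$.

(TM) We take $\eb_1=-\nabla\psi_Y+k_0^2\,\theta\times\nabla q_Y$. By \eqref{eq:multipoles},
\[
a_1=\Delta L^{-1}\psi_Y,\qquad \pb_1=k_0^2\nabla L^{-1}\psi_Y+k_0^2\,\theta\times\nabla Lq_Y .
\]
The field $u_Y$ has $\partial_ra=-2\lambda Y$ and $\partial_r\pb=0$, so $\beta=\nabla(-\lambda g^2Y+ga_1)+g\pb_1$. Therefore
\[
\int_\Sp\beta\cdot\nabla Y'=-\lambda^2\int_\Sp g^2YY'+\lambda\int_\Sp gY'a_1+\int_\Sp(\nabla s_{Y'}+\theta\times\nabla q_{Y'})\cdot\pb_1 .
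\]
The term containing $s_{Y'}$ equals $-k_0^2\int_\Sp s_{Y'}a_1$. It combines with the second term to give $\int_\Sp\psi_{Y'}a_1$.
\end{proof}

\subsection{Homogenization of fine corrugations}

Let $\Gamma$ be a great circle with unit tangent $\tau$, and let $\rho$ be a real polynomial of degree $d$. In coordinates for which $\Gamma$ is the equator, we define
\begin{equation}\label{eq:gN}
g_N=\rho\,y_N,\qquad y_N=c_N\Re(\theta_1+\iu\theta_2)^N\in\Hh_N,
\end{equation}
where $c_N>0$ is chosen so that $\|y_N\|_{L^2}=1$. The degrees of $g_N$ lie in $[N-d,N+d]$. For a linear combination $P$ of $A$, $B$ and $B^\perp$, we write
\[
\langle P\rangle=\frac1{2\pi}\int_\Gamma\rho^2P(\theta,\tau)\de s .
\]

\begin{lemma}\label{lem:limit}
As $N\to\infty$, with imaginary parts taken entrywise, we have
\begin{align*}
\text{(S)}\quad&N\Im E_2(g_N)\to-\tfrac12\Im(k_0^2)\langle A\rangle,\\
\text{(H)}\quad&N^{-1}E_2(g_N)\to\langle B\rangle,\\
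\text{(TE)}\quad&N^{-1}E_2(g_N)\to\langle B\rangle\quad\text{and}\quad N\Im E_2(g_N)\to-\Im(k_0^2)\langle\tfrac12B+B^\perp\rangle,\\
\text{(TM)}\quad&N^{-1}E_2(g_N)\to\langle\lambda^2A-k_0^2B^\perp\rangle.
\end{align*}
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be real. In polar coordinates, $y_N=c_N\sin^N\!\vartheta\cos N\phi$. The azimuthal and polar components of $N^{-1}\nabla y_N$ are
\[
-c_N\sin^{N-1}\!\vartheta\,\sin N\phi\qquad\text{and}\qquad c_N\sin^{N-1}\!\vartheta\,\cos\vartheta\,\cos N\phi .
\]
The second tends to zero in $L^2$. The square of the first, like $y_N^2$, converges weakly to the uniform probability measure on $\Gamma$. In particular, $\|g_N\|_{L^2}=O(1)$ and $\|\nabla g_N\|_{L^2}=O(N)$.

By \eqref{eq:CG}, all the functions in Lemma \ref{lem:second} have degrees $n=N+O(1)$, so that $\lambda_n=N^2+O(N)$. Using \eqref{eq:sq}, we deduce that
\begin{equation}\label{eq:three}
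\int_\Sp g_N^2YY'\to\langle A\rangle[Y,Y'],\quad
\int_\Sp\nabla s_Y\cdot\nabla s_{Y'}\to\langle B\rangle[Y,Y'],\quad
\int_\Sp\nabla q_Y\cdot\nabla q_{Y'}\to\langle B^\perp\rangle[Y,Y'].
\end{equation}
We also have $b_Y=\Delta s_Y+O(1)$ and $\psi_Y=\lambda g_NY+O(N^{-1})$ in $L^2$. On the same range of degrees, \eqref{eq:asym} gives the operator estimates
\begin{gather*}
L=-N+O(1),\qquad \Lambda^{-1},\,L^{-1}=-N^{-1}+O(N^{-2}),\qquad \Delta L^{-1}=N+O(1),\\
\Im\Lambda=\Im L=\frac{\Im k_0^2}{2N}+O(N^{-2}),\qquad \Im(k_0^2L^{-1})=-\frac{\Im k_0^2}{N}+O(N^{-2}).
\end{gather*}
We substitute these into Lemma \ref{lem:second} and use \eqref{eq:three}. For the two imaginary parts, we also use the fact that $g_NY$, $s_Y$ and $q_Y$ are real.
\end{proof}

\begin{remark}
Compare case (S) with Lemma \ref{lem:first}. Up to a real matrix, the corrugation has the same effect as an \emph{imaginary} displacement of the boundary along $\Gamma$, proportional to $\rho^2\Im k_0^2$. This displacement has a fixed sign. However, a uniform displacement only adds a multiple of the identity. Relative to the mean, we therefore have gain on one part of the sphere and loss on another.
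\end{remark}

\subsection{Balancing gain, loss and coupling}

The first half of the next lemma is the transversality property of the sphere used in \cite{cdv}.

\begin{lemma}\label{lem:span}
The forms $A(\theta)$ span $\Sy_\R$. So do the forms $B(\theta,\tau)$.
\end{lemma}

\begin{proof}
The real span of the products $Y_iY_j$ is invariant under rotations and contains $P_\ell(\theta_3)^2$, where $P_\ell$ is the Legendre polynomial. By the Adams--Neumann formula \cite[Lecture 5]{askey}, $P_\ell^2=\sum_{j=0}^\ell a_jP_{2j}$ with every $a_j>0$. The span therefore contains the real harmonics of degrees $0,2,\dots,2\ell$. These form a space of dimension $(\ell+1)(2\ell+1)=m(m+1)/2$, so the products $Y_iY_j$ with $i\le j$ are linearly independent. Hence no non-zero $(c_{ij})\in\Sy_\R$ is orthogonal to every $A(\theta)$.

Suppose now that $(c_{ij})\in\Sy_\R$ is orthogonal to every $B(\theta,\tau)$. Then the symmetric tensor $\mathsf S=\sum c_{ij}\nabla Y_i\otimes\nabla Y_j$ vanishes. With $F=\sum c_{ij}Y_iY_j$, we have
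\[
\tr\mathsf S=\tfrac12\Delta F+\lambda F,\qquad \dive\mathsf S=-\tfrac12\lambda\nabla F+\tfrac12\nabla\tr\mathsf S .
\]
Since $\lambda>0$, the second identity shows that $F$ is constant, and then the first shows that $F=0$. By the previous paragraph, $(c_{ij})=0$.
\end{proof}

Let $\mathcal P$ be the space of real polynomials of degree at most $2\ell$.

\begin{prop}\label{prop:onto}
There are finitely many real polynomials $g^{1},\dots,g^{n}$ with the following properties. For $\alpha\in(0,\infty)^n$, the polynomial $g^\alpha=\sum_j\sqrt{\alpha_j}\,g^j$ satisfies
\[
E_1(g^\alpha)=0,\qquad E_2(g^\alpha)=\sum_j\alpha_jE_2(g^j).
\]
Moreover, the real-linear map
\[
\mathcal L(\alpha,\zeta,\mu)=\sum_j\alpha_jE_2(g^j)+E_1(\zeta)+\mu I
\]
takes $(0,\infty)^n\times\mathcal P\times\C$ onto $\Sy$.
\end{prop}

\begin{proof}
Consider the pairs $(\Gamma,\rho)$ in which $\Gamma$ belongs to a countable dense set of great circles and $\rho$ has rational coefficients. We list them in a sequence $(\Gamma_j,\rho_j)$ in which every pair occurs infinitely often. Let $g^j$ be the corrugation \eqref{eq:gN} associated with $(\Gamma_j,\rho_j)$ and $N=N_j$. We choose $N_j$ to increase so quickly that the intervals
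\[
[N_j-\deg\rho_j-\ell,\ N_j+\deg\rho_j+\ell]
\]
are disjoint and lie above $\ell$. By \eqref{eq:CG}, there are then no cross terms in Lemma \ref{lem:second}. This proves the first two identities, for any $n$.

Let $\mathcal C$ be the convex cone generated by all the $E_2(g^j)$ and by the real subspace $E_1(\mathcal P)+\C I$. We claim that $\mathcal C=\Sy$. If not, there is a non-zero real-linear functional $\omega:\Sy\to\R$ that is non-negative on $\mathcal C$. It vanishes on $E_1(\mathcal P)$ and on $\C I$. Since the function $\theta\mapsto\omega(Q(\theta))$ belongs to $\mathcal P$, Lemma \ref{lem:first} shows that
\begin{equation}\label{eq:omegaQ}
\omega(Q)\equiv0 .
\end{equation}

Next, let $P$ be a complex linear combination of $A$, $B$ and $B^\perp$. We will use the following implication:
\begin{equation}\label{eq:avg}
\omega(\langle P\rangle)\ge0\ \text{ for every listed pair }(\Gamma,\rho)\quad\Longrightarrow\quad\omega(P)\equiv0 .
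\end{equation}
Indeed, by density, the hypothesis gives $\omega(P(\theta,\tau))\ge0$ for all $(\theta,\tau)$. The mean of $P$ over the unit tangent bundle is invariant under rotations, so it is a multiple of $I$. Thus $\omega(P)$ is continuous, is non-negative and has mean zero, which proves \eqref{eq:avg}.

We now combine the inequalities $\omega(E_2(g^j))\ge0$ with Lemmas \ref{lem:limit} and \ref{lem:span}.

(S) By \eqref{eq:omegaQ}, $\omega$ vanishes on $\Sy_\R$. Hence $\omega(\iu\Im E_2(g^j))\ge0$, and \eqref{eq:avg} gives $\omega(\iu A)\equiv0$. So $\omega$ also vanishes on $\iu\Sy_\R$.

(H) By \eqref{eq:avg}, $\omega(B)\equiv0$, so $\omega$ vanishes on $\Sy_\R$. Then \eqref{eq:omegaQ} gives $\omega(k_0^2A)\equiv0$. So $\omega$ also vanishes on $k_0^2\Sy_\R$.

(TE) As in case (H), $\omega$ vanishes on $\Sy_\R$. The second limit in Lemma \ref{lem:limit} and \eqref{eq:avg} then give $\omega(\iu(\frac12B+B^\perp))\equiv0$. Replacing $\tau$ by $\theta\times\tau$ exchanges $B$ and $B^\perp$, and it follows that $\omega(\iu B)\equiv0$. So $\omega$ also vanishes on $\iu\Sy_\R$.

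(TM) By \eqref{eq:avg}, $\omega(\lambda^2A-k_0^2B^\perp)\equiv0$. Subtracting \eqref{eq:omegaQ} gives $\omega(k_0^2B)\equiv0$, and then $\omega(A)\equiv0$. So $\omega$ vanishes on both $k_0^2\Sy_\R$ and $\Sy_\R$.

Since $k_0^2$ is not real, we find in every case that $\omega=0$. This contradiction proves that $\mathcal C=\Sy$.

The elements of a real basis of $\Sy$, and their negatives, can be written using only finitely many of the generators, say those with $j\le n$. Then $\mathcal L$ maps $[0,\infty)^n\times\mathcal P\times\C$ onto $\Sy$. Translating $\alpha$ by $(1,\dots,1)$ shows that we may take every $\alpha_j$ to be positive.
\end{proof}

\section{Exceptional points of convex obstacles}

We can now describe which Jordan structures occur near each resonance of the ball.

\begin{thm}\label{thm:main}
Consider any one of the problems (S), (H) and (M). Let $k_0$ be a resonance of the unit ball, of degree $\ell$, and let $m=2\ell+1$. There is a disc $\mathcal O$ centred at $k_0$ with the following properties.
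\begin{itemize}
\item[(i)] Suppose that $\Re k_0\ne0$ and let $J$ be any complex $m\times m$ matrix. Then there are real-analytic curves $\eta_t$ and $k(t)$ such that, for all small real $t$, the matrix
\[
k(t)I+t^2J
\]
represents the resonances of $D_{\eta_t}$ in $\mathcal O$. Here, $\eta_t$ lies in a finite-dimensional space of real polynomials, $\eta_0=0$ and $k(t)=k_0+O(t^2)$.
\item[(ii)] Suppose that $\Re k_0=0$. Then, for every $\eta$ that is sufficiently small in $C^2(\Sp,\R)$, all the resonances of $D_\eta$ in $\mathcal O$ are purely imaginary and are poles of first order.
\end{itemize}
\end{thm}

\begin{proof}
Part (ii) follows from Proposition \ref{prop:matrix}, since $\iu M(\eta)$ is real and symmetric.

For part (i), every complex matrix is similar to a symmetric one \cite[Section 4.4]{hj}, so we may assume that $J\in\Sy$. With the notation of Proposition \ref{prop:onto}, we consider the shapes $\eta=tg^\alpha+t^2\zeta$. For these,
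\[
E(k_0,\eta)=t^2\Big(\sum_j\alpha_jE_2(g^j)+E_1(\zeta)\Big)+O(t^3).
\]
By \eqref{eq:M}, the map
\[
\mathcal F(t,\alpha,\zeta,\mu)=-\gamma t^{-2}M(tg^\alpha+t^2\zeta)+\mu I
\]
extends real-analytically across $t=0$, and $\mathcal F(0,\cdot)=\mathcal L$. By Proposition \ref{prop:onto}, there is a point of $(0,\infty)^n\times\mathcal P\times\C$ at which $\mathcal L=-\gamma J$. The derivative of $\mathcal F(0,\cdot)$ at this point is $\mathcal L$, which is surjective. The implicit function theorem gives an analytic curve $(\alpha(t),\zeta(t),\mu(t))$ through this point along which $\mathcal F=-\gamma J$. Setting $\eta_t=tg^{\alpha(t)}+t^2\zeta(t)$, we obtain
\[
M(\eta_t)=t^2J+t^2\gamma^{-1}\mu(t)I .
\]
The result follows from Proposition \ref{prop:matrix}, with $k(t)=k_0+t^2\gamma^{-1}\mu(t)$.
\end{proof}

\begin{thm}\label{thm:convex}
Consider any one of the problems (S), (H) and (M), and let $p_1,\dots,p_n$ be positive integers. There is an obstacle in $\R^3$, with real-analytic boundary of positive Gaussian curvature, that has a resonance of Jordan type $(p_1,\dots,p_n)$. It can be chosen arbitrarily close to the unit ball in the $C^\infty$ topology. In particular, for every $p$, there is such an obstacle whose Green's function has a pole of order exactly $p$.
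\end{thm}

\begin{proof}
Choose $\ell\ge2$ such that $2\ell+1\ge p_1+\dots+p_n$. By Lemma \ref{lem:ball}, the ball has a resonance $k_0$ of degree $\ell$ with $\Re k_0\neq0$. Let $J$ be the direct sum of nilpotent Jordan blocks of sizes $p_1,\dots,p_n$ and, if needed, the diagonal matrix with entries $1,2,\dots$. For small $t\ne0$, Theorem \ref{thm:main} shows that $k(t)$ is a resonance of $D_{\eta_t}$ of the required type. The polynomial $\eta_t$ tends to zero with all its derivatives. Hence $\partial D_{\eta_t}$ is real-analytic and, for small $t$, has positive curvature.
\end{proof}

These exceptional points are not isolated in the space of shapes.

\begin{thm}\label{thm:codim}
In Theorem \ref{thm:main}(i), let $J$ be the direct sum of a nilpotent Jordan block of size $p\ge2$ and $\operatorname{diag}(1,\dots,m-p)$. Fix a small $t\ne0$. In a neighbourhood of $\eta_t$ in $C^2(\Sp,\R)$, the shapes that have a pole of order $p$ near $k(t)$ form a real-analytic submanifold of codimension $2(p-1)$.
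\end{thm}

\begin{proof}
The matrix $M_*=M(\eta_t)$ has only one Jordan block for each eigenvalue, and so does every nearby matrix. The shapes in question are therefore those with $M(\eta)\in\Sigma$, where $\Sigma\subset\Sy$ is the set of matrices near $M_*$ that have an eigenvalue of algebraic multiplicity $p$ near $k(t)-k_0$.

The symmetric matrices $I,M_*,\dots,M_*^{m-1}$ are linearly independent, and the trace pairing is non-degenerate on $\Sy$. Hence $M\mapsto(\tr M,\dots,\tr M^m)$ is a submersion on $\Sy$ at $M_*$. By Newton's identities, so is the map that sends $M$ to its characteristic polynomial. Near $M_*$, this polynomial factors holomorphically into coprime monic factors of degrees $p$ and $m-p$, whose coefficients are local coordinates on the space of polynomials. The set $\Sigma$ is defined by the condition that the first factor is a $p$th power. It is therefore a complex submanifold of codimension $p-1$, and its tangent space contains $\C I$.

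The derivative of $\mathcal F(t,\cdot)$ remains surjective for small $t$. Hence the range of the derivative of $M$ at $\eta_t$, together with $\C I$, spans $\Sy$. So $M$ is transverse to $\Sigma$ at $\eta_t$, and the claim follows.
\end{proof}

\begin{remark}
High frequencies are not needed for poles of low order. The electric dipole resonance $k_0=(\sqrt3-\iu)/2$ of the perfectly conducting ball has $\ell=1$, as does the resonance $k_0=1-\iu$ of the sound-hard ball. Each can be turned into a pole of order two or three. The resonance $k_0=(\sqrt3-3\iu)/2$ of the sound-soft ball has $\ell=2$, and can be turned into a pole of any order up to five.
\end{remark}

\section{Concluding remarks}

We have shown that neither convexity nor analyticity places any restriction on the order or Jordan type of a scattering pole, for sound-soft, sound-hard or perfectly conducting obstacles in three dimensions. A singularity expansion that is valid for all convex bodies must therefore allow polynomial factors in time of arbitrarily high degree. Near each resonance of the ball there is a dichotomy: off the imaginary axis every Jordan structure occurs, while on the axis the poles remain of first order. Our construction deals with one resonance of the ball at a time, and so produces finitely many poles of higher order for a given obstacle. We do not know whether a single smooth convex obstacle can have poles of unbounded order.

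\end{document}
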